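# Exact scaling form of crackling noise in three-point bending

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the statistics of crackling noise in a notched bar that breaks along a weak line of $N$ bonds with Weibull thresholds of modulus $m>2$. The bonds interact through two-dimensional elasticity, and microcracks may form anywhere on the line. For large $N$ we obtain the joint distribution of burst sizes and waiting times, with no fitted parameter. The size distribution is a power law of exponent $\tau=1$, with an exponential cutoff on the scale $2N/(m\ln N)$. At the onset of snap-back the cutoff turns into a second power law, of exponent $3$. The limit holds along all $N$ for $m>4$, and outside a set of $N$ of logarithmic density zero for $2<m\le4$. The derivation rests on a bound on the process zone and on the tail of the local toughness, which we compute. We also show that a crack arrested at high load is preceded by microcracks for $2<m<6$, but not for $m>6$.

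## I. Introduction

A slowly driven crack in a heterogeneous solid advances in jumps, which can be recorded as acoustic bursts. Three-point bending of a notched bar is a convenient setting for studying this noise, because the damage stays near one cross section and much of the growth is stable. Experiments on concrete give broad distributions of burst amplitudes and waiting times [1].

Timár and Kun [2] simulated this test with a discrete element model in which $200$ beams on a weak line could break. Their burst size distributions for different amounts of disorder collapsed on a curve fitted by

$$\mathcal F(x)\propto x^{-\tau}\exp[-(x/x_0)^{\delta}],\tag{1}$$

with $\tau\approx1.3$ for breaking by stretching and $\tau\approx0.8$ for breaking by bending. The form and the exponents were both empirical.

Analytical work has followed two routes. Fiber bundle models allow distributed damage but simplify the elastic interaction. Equal load sharing gives $\tau=5/2$ [3], and a bar made of two rigid blocks gives exponents between $2$ and $5/2$ [4]. Bundles between deformable blocks have been studied numerically [5].

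The second route treats the crack tip as a point moving through a prescribed random toughness [6]. Its arrests are then records, whose statistics under a constant trend were solved by Le Doussal and Wiese [7]. Sanner, Michel and Kammer [8] recently applied this picture to spring networks, assuming independent local toughness values and fitting their tail. Simulations show, however, that the tip carries a cloud of microcracks [2,9,10], so a point description needs justification. To our knowledge, Eq. (1) has not been derived for a bent bar with both elastic interaction and microcracking.

In this paper we give such a derivation for a boundary element model of the weak line. We prove that the interacting system reduces to a record process, and we calculate the toughness tail that governs it. When the arms of the bar add no compliance, the result is $\mathcal F(x)=e^{-x}/x$, so that $\tau=\delta=1$. Equation (17) gives the general result.

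## II. Boundary element model of the bent bar

The bonds $i=1,\dots,N$ are numbered from the top of the bar, and the notch occupies $i>N$. The two halves are represented by elastic half-planes that touch only through the bonds. Let $F_i$ be the tensile force on bond $i$, $w_i$ the opening there, and $\theta$ the angle between the halves. In suitable units, Flamant's solution for a line load [11] gives

$$w_{i+1}-w_i=\theta+\frac1\pi\sum_j\frac{F_j}{i+\frac12-j}\quad(1\le i<N),\qquad \sum_jF_j=0.\tag{2}$$

The arms of the bar act as a rotational spring in series, with a fixed dimensionless compliance $\chi\ge0$. The controlled quantity is the total angle

$$\varphi=\theta+\frac{8\chi}{\pi N^2}\sum_j jF_j,\tag{3}$$

which is proportional to the deflection and serves as time.

An intact bond has $w_i=0$ and a broken one has $F_i=0$. Bond $i$ breaks when $F_i>t_i$. The thresholds are independent, with $\mathbb P(t_i>t)=e^{-t^m}$ and $m>2$. Loading is quasistatic, and overloaded bonds are removed one at a time. The size $\Delta$ of a burst is the number of bonds that break at one value of $\varphi$. As in Ref. [2], the crack tip is the intact bond nearest to the notch. The waiting time $T$ is the time the tip spends at one position.

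Below, $c$ and $C$ are positive constants that depend only on fixed parameters, and "whp" means with probability tending to one.

### A. Load redistribution

Define $g_r=4^{-r}\binom{2r}{r}$, the coefficients of $(1-\zeta)^{-1/2}$. They satisfy $g_r=(1-\frac1{2r})g_{r-1}$ and $g_r=(\pi r)^{-1/2}[1+O(1/r)]$.

Suppose that all bonds beyond $b$ are broken, and put

$$\Omega(\zeta)=\prod_{k=1}^{b-1}\left(\zeta-k-\tfrac12\right)\Big/\prod_{i=1}^{b}(\zeta-i).$$

Its residues are $\omega_i=g_{i-1}g_{b-i}$, and $-1/\Omega'(k+\frac12)=kg_k(b-k)g_{b-k}$. The rational function $\sum_jF_j/(\zeta-j)$ has a numerator of degree at most $b-2$, and Eq. (2) prescribes it at $b-1$ points. Lagrange interpolation gives

$$F_i=\pi\omega_i\sum_{k=1}^{b-1}kg_k(b-k)g_{b-k}\,\frac{w_{k+1}-w_k-\theta}{k+\frac12-i}.$$

Collecting terms, we have $F_i=\sum_jM^b_{ij}(\theta j-w_j)$, where

$$M^b_{ij}=-\frac\pi2\,\omega_i\omega_j\,\frac{(i-1)(b-j)+(j-1)(b-i)+\frac{b-1}2}{(i-j)^2-\frac14}.\tag{4}$$

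This matrix is symmetric, with zero row sums and negative off-diagonal entries. It therefore obeys a maximum principle: if $v\ge0$ on a nonempty set and $M^bv\ge0$ elsewhere, then $v\ge0$ everywhere.

The function $\theta(\zeta-\frac{b+1}2)\Omega(\zeta)=\theta+O(\zeta^{-2})$ vanishes at all midpoints. Hence an undamaged ligament $\{1,\dots,b\}$ carries the forces

$$F_i=\pi\theta\left(i-\tfrac{b+1}2\right)\omega_i.\tag{5}$$

The generating function of $g$ gives $\sum\omega_i=1$ and $\sum(i-1)(b-i)\omega_i=(b-1)(b-2)/8$, so the moment is $\pi\theta b(b-1)/8$. The tip force is then $\varphi\kappa_b$, with

$$\kappa_b=\frac{\pi(b-1)g_{b-1}/2}{1+\chi b(b-1)/N^2}=\frac{\sqrt{\pi N}}2\,h(b/N)\,[1+O(1/b)],\qquad h(z)=\frac{\sqrt z}{1+\chi z^2}.\tag{6}$$

Since $rg_r$ increases, Eq. (5) also gives $F_{b-r}\le\varphi\kappa_bg_r$.

### B. Breaking sequence

We need a no-passing property of the kind introduced by Middleton [12]. Call a nonempty set $S$ of intact bonds *admissible* if $w(S)\ge0$. Removing bonds that are under tension increases $w$ at fixed $\theta$, by the maximum principle. Every state reached by the dynamics is thus admissible, and so is every undamaged ligament.

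Let $S\subset S'$, with $S$ admissible. At equal $\theta$ the maximum principle gives $w(S)\ge w(S')$, and hence $F_i(S)\ge F_i(S')$ on $S$.

The moment at $\theta=1$ is the minimum of $\sum_{ij}(i-w_i)M^N_{ij}(j-w_j)$ over all $w$ vanishing on the intact set. It is no larger for $S$ than for $S'$, so Eq. (3) gives $\theta(S)\ge\theta(S')$ at equal $\varphi$. Consequently, at equal $\varphi$,

$$F_i(S')\le\max\{F_i(S),0\}\qquad(i\in S).\tag{7}$$

Call $S$ *stable* at $\varphi$ if it is admissible and none of its bonds is overloaded. By Eq. (7), no bond of such a set can be the first of the set to break at an angle up to $\varphi$. The relaxed state is therefore the largest stable set, whatever the order of removal.

Let $\Phi_b$ be the largest angle at which some stable set has tip $b$. The actual tip is at

$$b(\varphi)=\max\{b:\Phi_b\ge\varphi\}.\tag{8}$$

Thus the arrest sites are the records of the dependent sequence $\Phi_N,\Phi_{N-1},\dots$, and the waiting times are the differences between successive records.

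### C. Local toughness

Count the bonds from the tip by $r=b-i$, and relabel the thresholds accordingly. As $b\to\infty$, Eq. (4) becomes

$$M_{rs}=-\frac{g_rg_s\,(r+s+\frac12)}{2\,[(r-s)^2-\frac14]}=(AA^{\mathsf T})_{rs}.\tag{9}$$

Here $A_{rk}=a_{r-k}$ is lower triangular, and $a_n$ are the coefficients of $(1-\zeta)^{1/2}$. The factorization follows from $M_{rs}-M_{r-1,s-1}=a_ra_s$, with entries of negative index set to zero. We have $a_0=1$ and $a_n=-q_n$ for $n\ge1$, where $q_n=g_{n-1}/(2n)$ and $\sum q_n=1$. The rows of $M$ sum to zero, and $1\le M_{rr}\le2$.

Let $S\subset\{0,1,\dots\}$ contain $0$ and omit finitely many bonds, which we call holes. At unit stress intensity the forces are $f(S)=g-Mw$, with $w=0$ on $S$ and $f=0$ on the holes. By the maximum principle, enlarging $S$ lowers the openings and the forces on its original bonds. In particular $w\ge0$ and $f_r\ge g_r$ on $S$. The tip force is

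$$f_0(S)=1+\sum_{r\ge1}q_rw_r.\tag{10}$$

This limit describes the finite bar when $b\ge cN$ and all holes lie at $r<R=N^{o(1)}$. Such a set is admissible, because the forces (5) are positive on its holes. With $\eta=N^{-1/5}$, its intact bonds satisfy

$$F_{b-r}=\varphi\kappa_bf_r\,[1+O(\eta)]\quad(r\le\sqrt b),\qquad F_{b-r}\le\varphi\kappa_bf_r\,[1+O(\eta)]\quad(r>\sqrt b).\tag{11}$$

To see this, note that for $r,s\le\sqrt b$ the matrix (4) and the normalized forces (5) differ from $M$ and $g$ by relative errors $O(b^{-1/2})$. The restriction of $M$ to the holes has row sums at least $q_R$, so its inverse has maximum norm at most $1/q_R=N^{o(1)}$. The error in $f_r$ is then $N^{-1/2+o(1)}$, whereas $f_r\ge g_r\ge cN^{-1/4}$.

The stiffness lies between those of the undamaged ligaments of lengths $b-R$ and $b$, so the holes change $\theta$ by a factor $1+O(R/N)$. For $r>\sqrt b$, apply Eq. (7) to the ligament of length $b-R$ and use $g_{r-R}\le[1+O(\eta)]g_r$. This proves Eq. (11).

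We say that $S$ *holds* the intensity $K$ if $Kf_r(S)\le t_r$ for all $r\in S$. The local toughness $X$ is the supremum of the intensities held by some $S$. Let $X^R\ge X$ be the same quantity when the bonds $r\ge R$ are intact and unbreakable. Write $S_j=S\cup[j,\infty)$.

We shall use two properties of this local problem. They are proved in Sec. V, independently of Secs. III and IV.

**(A) Confinement.** There is an event $G_R$, increasing in the thresholds, with $\mathbb P(G_R)\ge1-CR^{-c}$ and the following property. Call the tip *sound* if $G_R$ occurs and $t_0^2\le c\ln R$. At a sound tip, whenever $Kf_0(S)\le2t_0$, there is a $j\in[1,R]$ such that $2Kf_r(S_j)\le t_r$ for all $r\ge j$.

Applied to a set attaining $X^R$, this shows that $X=X^R$ at a sound tip. Since $X^R$ has no atoms and $\mathbb P(X\ne X^R)\to0$, the law of $X$ is continuous.

**(B) Toughness tail.** Let $c_m=\sum_{r\ge0}g_r^m$. For large $u$,

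$$Q(u):=\mathbb P(c_mX^m\ge u)=e^{-u+\varepsilon(u)},\qquad 0\le\varepsilon(u)\le Cu^{2/m}\ln u.\tag{12}$$

Put $\lambda=\ln N$ and $\Delta_c=2N/(m\lambda)$. Choose $u_N$ with $Q(u_N)=1/\Delta_c$, so that $u_N\sim\lambda$. Then

$$\varepsilon(u_N+v)-\varepsilon(u_N)=o(1+|v|)\quad\text{uniformly for }|v|\le2\ln\lambda.\tag{13}$$

For $m>4$ this holds as $N\to\infty$. For $2<m\le4$ it holds outside a set $\mathcal E$ of integers, depending only on $m$, with $\sum_{N\in\mathcal E,\,N\le n}1/N=o(\ln n)$. All limits in $N$ below are taken in this sense.

## III. Macroscopic response

Fix a small $z_{\min}>0$ and consider the sites $b\ge z_{\min}N$. Take $R=\lceil\exp(\lambda^\alpha)\rceil$ with $2/m<\alpha<1$. Define soundness and $X_b^R$ from the thresholds $t_b,t_{b-1},\dots$, adding independent dummy thresholds at nonpositive indices. Set

$$Y_b=c_m(X_b^R)^m-u_N.$$

Increasing events of independent variables are positively correlated (Harris's inequality [13]). Also, $t_b^m\le2\lambda$ implies $t_b^2\le c\ln R$ for large $N$. Therefore

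$$\mathbb P(Y_b\ge v,\ b\text{ not sound})\le CR^{-c}\,\mathbb P(Y_b\ge v)+N^{-2}.$$

Together with (B), this gives

$$\mathbb P(Y_b\ge v)=\Delta_c^{-1}e^{-v+o(1+|v|)},\qquad|v|\le2\ln\lambda.\tag{14}$$

Call $b$ *strong* if $Y_b\ge-2\ln\lambda$. Values of $Y$ at distance $R$ or more are independent. A strong site needs $t_b^m\ge[1-o(1)]\lambda/c_m$, and this event is independent of $Y_{b-d}$ for every $d\ge1$. Two given sites are thus both strong with probability at most $N^{-1-1/c_m+o(1)}$.

We now use the Poisson approximation of Ref. [14]. It concerns indicators that are each independent of all indicators outside a neighborhood. Their joint law is within $4(B_1+B_2)$, in total variation, of independent Poisson variables with the same means. Here $B_1$ sums the products of the means over neighboring pairs, including equal indices, and $B_2$ sums the joint probabilities over distinct neighbors.

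For the strong sites, with their values $Y_b$ sorted into finitely many intervals, $B_1+B_2\le N^{-1/c_m+o(1)}$. These sites are therefore asymptotically Poisson. Moreover, whp:

1. Every strong site is sound.
2. No site has $Y_b>2\ln\lambda$.
3. Every stretch of length $\Delta_c$ contains a site with $Y_b\ge-\ln\lambda$.

The expected numbers of violations of the first two statements are at most $\lambda^{3+o(1)}R^{-c}+1/N$ and $\lambda^{-1+o(1)}$. For the third, use $O(\lambda)$ stretches of half the length. Each has Poisson void probability $\exp(-\lambda^{1+o(1)})$.

Next we relate $\Phi_b$ to the local toughness:

$$\kappa_b\Phi_b\le[1+O(\eta)]X_b^R\ \text{ always},\qquad \kappa_b\Phi_b=[1+O(\eta)]X_b^R\ \text{ at sound sites}.\tag{15}$$

For the upper bound, take a set with tip $b$ that is stable at $\Phi_b$. Add all bonds $r\ge R$ and apply Eqs. (7) and (11). For the lower bound, (A) supplies a set that holds $X_b^R$ and has holes only at $r<R$, and Eq. (11) applies to it.

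At a sound site we can also apply (A) to the enlarged set used in the upper bound, with $K=\kappa_b\Phi_b$. The resulting $S_j$ is stable at $\Phi_b$: its bonds $r<j$ hold by Eq. (7), and the others hold by (A) and Eq. (11). Hence *all bonds $i\le b-R$ remain intact up to the angle $\Phi_b$*.

By statements 1–3 and Eq. (15), the maximum of $\Phi_b$ over a stretch of length $\Delta_c$ near $zN$ is, uniformly in $z$,

$$[1+o(1)]\,\frac{\varphi_c}{h(z)},\qquad\varphi_c=\frac{2}{\sqrt{\pi N}}\left(\frac{\ln N}{c_m}\right)^{1/m}.\tag{16}$$

For $\chi\le1/3$ the function $h$ increases on $(0,1)$, and we put $z_0=1$. For $\chi>1/3$ it has an interior maximum, and we define $z_0<1$ by $h(z_0)=h(1)$.

Equations (8) and (16) show that the response is asymptotically linear up to $\varphi=\varphi_c/h(1)$. If $\chi>1/3$, the ligament then snaps to the length $z_0N$. Stable growth follows, with $h(b/N)\simeq\varphi_c/\varphi$. This sequence of linear rise, force drop and stable tail is the one observed in Ref. [2].

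Finally, we identify bursts with jumps of the tip. Choose $b_*$ in the first stretch with $Y_{b_*}\ge-\ln\lambda$. Up to the angle $\Phi_{b_*}$, at most $\Delta_c+R$ bonds break.

Any later arrest site $b\ge z_{\min}N$ has $\Phi_b\ge\Phi_{b'}$ for some $b'$ within distance $\Delta_c$ with $Y_{b'}\ge-\ln\lambda$. Since $\kappa_b/\kappa_{b'}=1+O(1/\lambda)$, Eq. (15) gives $Y_b\ge Y_{b'}-O(1)$. So $b$ is strong, and hence sound. Throughout the arrest, the number of intact bonds lies between $b-R$ and $b$. Each burst size in this stage therefore differs from the advance of the tip by at most $R=o(\Delta_c)$.

## IV. Crackling noise of the growing crack

Fix $0<z_1<z_2<z_0$ and put $T_c=\varphi_c/(m\ln N)$. Let $n(x,y)$ count the arrests with $z_1N\le b\le z_2N$ that last longer than $yT_c$ and end in a burst larger than $x\Delta_c$. Our main result is that, for fixed $x,y\ge0$ not both zero,

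$$\boxed{\ \frac{n(x,y)}{\frac m2\ln N}\ \longrightarrow\ \int_{z_1}^{z_2}\frac{dz}{s(z)}\,\frac1{e^{x/s(z)}+e^{yh(z)}-1}\ }\tag{17}$$

in probability, where

$$s(z)=\frac{h(z)}{2h'(z)}=\frac{z(1+\chi z^2)}{1-3\chi z^2}.\tag{18}$$

The distribution is thus realized in a single large specimen.

### A. Derivation of the scaling form

Take $z_{\min}<z_1$. Near $zN$, write $b=zN-\xi s(z)\Delta_c$ and $Z_b=m\lambda\ln(X_b^R/\kappa_b)$. For bounded $\xi$ and $Y_b$, Eq. (6) gives

$$Z_b=\text{const}+\xi+Y_b+o(1).$$

We measure $Z$ from this constant. By Eq. (15), replacing $X_b^R/\kappa_b$ by $\Phi_b$ changes $Z_b$ by $o(1)$ at strong sites, and raises it by at most $o(1)$ elsewhere. The points $(\xi,Y_b)$ converge to a Poisson process of intensity $s(z)e^{-v}\,d\xi\,dv$.

Consider a point $(\xi,v)$ of the limit process, and put $\mu=s(z)e^{-v}$. It exceeds all earlier values of $Z$ by more than $y'$ exactly when a region of mass $\mu e^{y'}$ is empty. It remains unbeaten over a distance $x'$ exactly when a disjoint region of mass $\mu(e^{x'}-1)$ is empty. The density of such records per unit $\xi$ is

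$$\int_0^\infty e^{-\mu(e^{x'}+e^{y'}-1)}\,d\mu=\frac1{e^{x'}+e^{y'}-1}.$$

This local step is the Gumbel record problem of Ref. [7]. In our units, $x'=x/s(z)$ and $y'=yh(z)$.

To sum over the ligament, first let $x>0$. Divide $[z_1N,z_2N]$ into cells of length $\Delta_c$. There are $m\lambda/2$ cells per unit $z$. Each has length $1/s(z)$ in $\xi$ and contributes at most $2+1/x$ to $n(x,y)$.

For each cell define a truncated count, using only the values $Z_b$ within $\ell$ cells of it, where $\ell>x+1$. Truncation ahead of the cell has no effect.

Behind the cell, the choice $z_2<z_0$ ensures that $\ln[h(z')/h(z)]\ge c(z'-z)$ for all $z'\in[z,1]$. A site $k\ge\ell$ cells behind therefore has $Z_b\le2\max(Y_b,0)-ck$. It can exceed the level $-c\ell/2$ only if $Y_b\ge ck/4$. By Eq. (14) and statement 2, the probability that such a site exists is at most $C\sum_{k\ge\ell}e^{-ck/8}+o(1)$.

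On the other hand, the cell immediately behind contains a site above $-c\ell/2$ with a limiting probability that tends to one as $\ell\to\infty$. The limit process has no ties, and its jumps and record increments have no atoms. Hence the $o(1)$ errors in $Z$ and the error $R$ in burst sizes do not matter. The true and truncated counts differ in mean absolute value by an amount that vanishes, uniformly over the cells, as $N\to\infty$ and then $\ell\to\infty$.

The truncated counts are bounded, and they are independent for cells more than $2\ell+2$ apart. Chebyshev's inequality now proves Eq. (17) for $x>0$.

For $x=0$ and $y>0$ we use the total time. By Eq. (16), the arrests in the window last $[1+o(1)]\varphi_c[1/h(z_1)-1/h(z_2)]$ altogether. Multiplying the right side of Eq. (17) by $m\lambda T_c/2$, integrating over $y$ and letting $x\downarrow0$ gives the same value. The arrests that end in bursts below $x\Delta_c$ therefore occupy a vanishing fraction of the time as $x\downarrow0$. Since $\varphi_c/T_c=m\lambda$, the number of them that last longer than $yT_c$ is a vanishing multiple of $\lambda$. This completes the derivation.

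### B. Burst sizes and waiting times

The size distribution extends to the entire test. Any portion of the ligament of length $aN$ accounts for at most $aN/(x\Delta_c)+O(1)$ bursts larger than $x\Delta_c$. For small $a$ this disposes of the neighborhoods of $z=0$, $z_0$ and $1$. By Eq. (16), whp there are no arrests in $(z_0+a,1-a)$.

The total number of bursts larger than $x\Delta_c$, divided by $\frac m2\ln N$, therefore converges in probability to $\int_x^\infty\mathcal F_\chi(x')\,dx'$, where

$$\mathcal F_\chi(x)=\int_0^{z_0}\frac{e^{-x/s(z)}}{s(z)^2}\,dz,\qquad\mathcal F_0(x)=\frac{e^{-x}}x.\tag{19}$$

This function does not depend on $m$, so the data collapse is exact in the limit. The function $s$ increases from $s(z)\simeq z$ near the origin, and $1/s\simeq\frac32(1-z)$ near $z=1$ when $\chi=1/3$. Using $1/s$ as the integration variable, we find

$$\mathcal F_\chi(x)\simeq\begin{cases}1/x,&x\to0,\ \text{all }\chi,\\[2pt] e^{-x/s(z_0)}/[s'(z_0)\,x],&x\to\infty,\ \chi\ne1/3,\\[2pt] 4/(3x^3),&x\to\infty,\ \chi=1/3.\end{cases}\tag{20}$$

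For the waiting times, set $x=0$ in Eq. (17) and use $dz/s=2\,dh/h$. The limiting density of $y=T/T_c$, in the same normalization, is

$$\mathcal G(y)=\frac2y\left[e^{-h(z_1)y}-e^{-h(z_2)y}\right].\tag{21}$$

It decays as $1/y$ for $1/h(z_2)\ll y\ll1/h(z_1)$. Its exponential cutoff is set by the ligament length at which the observation stops.

## V. Spatial structure of damage

We now prove (A) and (B). The whole section concerns the local problem of Sec. II C.

### A. Extent of the process zone

Fix $\beta$ with $1/m<\beta<1/2$, and define for $j\ge1$

$$D_j=\sup_{i\ge0}\,(1+i)^\beta f_{j+i}(S_j),\qquad V_j=\inf_{i\ge0}\,(1+i)^\beta t_{j+i}.$$

If $2KD_j\le V_j$, then $2Kf_r(S_j)\le t_r$ for all $r\ge j$, and we say that the damage can be cut off at $j$. We claim that for every $S$ and every $J\ge1$,

$$\sum_{j\ge J}\frac{D_j^2}j\le C\left[J^{2\beta-1}+f_0(S)-1\right].\tag{22}$$

Open the holes of $S$ in increasing order. Just before removal, bond $k$ carries $p_k=f_k(S_k)$. Its removal increases the opening by $v=w(S_{k+1})-w(S_k)\ge0$ and changes the forces by $-Mv$.

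Compare $v$ with the vector $v'_r=p_kg_{k-r}$, supported on $[0,k]$. Since $a$ and $g$ are inverse under convolution, $(Mv')_r$ vanishes for $r<k$ and equals $p_ka_{r-k}$ for $r\ge k$. We also have $(Mv)_k=p_k$ and $(Mv)_r\le0$ for $r<k$. Thus $M(v'-v)\ge0$ on $[0,k]$, and $v\le v'$.

The force on a bond $r>k$ consequently rises by at most $p_kq_{r-k}$. Summing over the holes $k<j$ gives $f_r(S_j)\le g_r+\sum_{k<j}p_kq_{r-k}$ for $r\ge j$, and so

$$D_j\le Cj^{\beta-1/2}+C\sum_{k<j}p_k(j-k)^{\beta-3/2}.$$

The last kernel is summable. By the Cauchy–Schwarz inequality and $1/j\le1/k$, the left side of Eq. (22) is at most $CJ^{2\beta-1}+C\sum_kp_k^2/k$.

To bound this sum, use the symmetry of $M$:

$$g\cdot v=f(S_k)\cdot w(S_{k+1})-f(S_{k+1})\cdot w(S_k)=p_kv_k.$$

Also $p_k=(Mv)_k\le2v_k$. Hence

$$\sum_{k<j}p_k^2\le2\,g\cdot w(S_j)\le2\sum_{r<j}g_rw_r(S).$$

Multiply by $1/[j(j-1)]$ and sum over $j\ge2$. With $g_r/r\le2q_r$ and Eq. (10), we obtain $\sum_kp_k^2/k\le4[f_0(S)-1]$. This proves Eq. (22).

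If the damage cannot be cut off anywhere in $[J,R]$, it follows that

$$\sum_{j=J}^R\frac{V_j^2}j\le CK^2\left[J^{2\beta-1}+f_0(S)-1\right].\tag{23}$$

For $J=1$ and $Kf_0\le2t_0$, the right side is at most $4Ct_0^2$, because $f_0\ge1$. Put $\nu=\mathbb P(V_j\ge1)=\exp(-\sum_{i\ge1}i^{-\beta m})>0$, and let $G_R$ be the increasing event

$$\sum_{j=1}^RV_j^2/j\ge(\nu/6)\ln R.$$

On $G_R$, Eq. (23) is impossible when $t_0^2\le c\ln R$ with $c$ small enough.

It remains to estimate $\mathbb P(G_R)$. Average the indicators of $V_j\ge1$ over $\sqrt R\le j\le R$, with weights proportional to $1/j$. Restricting the infimum in $V_j$ to $i<R^{1/4}$ changes each indicator with probability at most $CR^{(1-\beta m)/4}$. The restricted average has variance at most $CR^{-1/4}$, since each weight is at most $CR^{-1/2}$.

By the Markov and Chebyshev inequalities, the original average exceeds $\nu/2$ except with probability $CR^{-c}$. For large $R$ this implies $G_R$, and (A) is proved.

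### B. Distribution of the local toughness

A given set holds $K$ with probability $\exp(-K^m\sum_rf_r^m)$, the usual Weibull stress expression [15]. We first show that no pattern of microcracks or bridging bonds makes this sum smaller than it is for the undamaged line. More precisely, for every $S$ and $L\ge1$,

$$\sum_{r<L}f_r(S)^m\ge c_m-CL^{1-m/2}+c\,[f_0(S)-1].\tag{24}$$

Use the weight $\psi_r=g_r^{m-1}$. We have $(A^{\mathsf T}\psi)_r=g_re_r$, with

$$e_r=g_r^{m-2}\sum_{n\ge1}q_n\left[1-(g_{r+n}/g_r)^{m-1}\right].$$

The numbers $e_r\in(0,1)$ decrease strictly, because $g_{r+n}/g_r$ increases with $r$. Since $g_r=\sum_{n=1}^rq_ng_{r-n}$ for $r\ge1$,

$$(M\psi)_r=-\sum_{n=1}^rq_ng_{r-n}(e_{r-n}-e_r)\le-q_r(e_0-e_1)\qquad(r\ge1).$$

Lower $\psi_0$ by $\sigma=(e_0-e_1)/2$. As $M_{r0}=-q_r$, the inequality $M\psi\le0$ persists for $r\ge1$. It also persists when we subtract the constant $\psi_L$ and take the positive part. Call the resulting vector $\tilde\psi$.

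Then $\tilde\psi\cdot(f-g)=-(M\tilde\psi)\cdot w\ge0$. Since $\sigma+\psi_L<1$ and $f\ge0$, this gives

$$\sum_{r<L}\psi_r(f_r-g_r)\ge\sigma(f_0-1)-\psi_L\sum_{r<L}g_r.$$

The last term is $O(L^{1-m/2})$, and so is $\sum_{r\ge L}g_r^m$. Equation (24) now follows from the convexity bound $f_r^m\ge g_r^m+m\psi_r(f_r-g_r)$.

Put $u=c_mK^m$, $L=\lceil K^2\rceil$ and $\Gamma_L=\sum_{r<L}t_r^m$. If the bonds $r<L$ of $S$ are not overloaded at intensity $K$, then

$$\Gamma_L\ge u-CK^2+cK^m[f_0(S)-1].\tag{25}$$

The variable $\Gamma_L$ is a sum of $L$ unit exponentials, so

$$\mathbb P(\Gamma_L\ge x)\le(ex/L)^Le^{-x}\qquad(x\ge L).\tag{26}$$

These two bounds give the upper estimate in Eq. (12). The lower estimate holds because the undamaged line holds $K$ with probability $e^{-u}$.

**Regularity for $m>2$.** Let $u<u'\le u+1$ and $\rho=u/u'$. The toughness is increasing and homogeneous of degree one in the thresholds. If $c_mX^m\ge u'$, multiplying the first $L$ values $t_r^m$ by $\rho$ therefore leaves $c_mX^m\ge u$. This change of variables gives

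$$Q(u)\ge\mathbb E\left[\rho^Le^{(1-\rho)\Gamma_L};\ c_mX^m\ge u'\right].$$

Using Eq. (25), we obtain

$$\varepsilon(u')-\varepsilon(u)\le Cu^{2/m-1}(u'-u).\tag{27}$$

By Eqs. (12) and (27), the total variation of $\varepsilon$ up to $U$ is $O(U^{2/m}\ln U)$. Call an integer $k$ bad if the variation over $[k-3\ln k,\,k+3\ln k]$ exceeds $1/\ln k$. There are $O(U^{2/m}\ln^3U)$ bad integers below $U$.

Let $\mathcal E$ consist of the $N$ for which $\lfloor u_N\rfloor$ is bad. Equation (13) holds outside $\mathcal E$. Since $\ln\Delta_c=u_N-\varepsilon(u_N)$, the excluded values of $\ln\Delta_c$ with $u_N\le U$ lie in $o(U)$ intervals of total length $o(U)$. Hence $\mathcal E$ has logarithmic density zero.

**Regularity for $m>4$.** We can now choose $\beta$ and $\gamma$ with $2/(1-2\beta)<\gamma<m$. Put $\Lambda=\lceil K^\gamma\rceil$ and condition on $X^\Lambda\ge K$, an increasing event of probability at least $e^{-u}$. By Eq. (26), whp under this conditioning,

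$$\Gamma_L\le u+CK^2\ln K,\qquad\Gamma_\Lambda\le u+C\Lambda\ln K=[1+o(1)]u.$$

For a set attaining $X^\Lambda$, Eq. (25) then gives $K^2(f_0-1)\le CK^{4-m}\ln K$. So for the interval $[\lceil\Lambda/2\rceil,\Lambda]$, the right side of Eq. (23) is bounded by a deterministic quantity tending to zero.

The left side exceeds any such quantity whp. Indeed, $\mathbb P(V_j<x)\le Cx^m$, so at least half of these $V_j$ exceed $x$ with probability at least $1-2Cx^m$. Harris's inequality preserves this bound under the conditioning.

Thus, conditionally whp, *some set with holes only at $r<\Lambda$ holds $K$*. In particular $Q(u)\sim\mathbb P(X^\Lambda\ge K)$, and the same is true at $u'$ with the same $\Lambda$.

Now multiply the first $\Lambda$ values $t_r^m$ by $u'/u$. This gives

$$\mathbb P\big(c_m(X^\Lambda)^m\ge u'\big)\ge\mathbb E\left[e^{-(u'/u-1)\Gamma_\Lambda};\ X^\Lambda\ge K\right]\ge[1-o(1)]\,e^{-(u'-u)}Q(u).$$

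Together with Eq. (27), this shows that $\varepsilon(u')-\varepsilon(u)\to0$ uniformly for $u\le u'\le u+1$. Adding unit steps gives Eq. (13) along all $N$, which completes the proof of (B).

### C. Microcracks ahead of an arrested tip

Given that the tip withstands the intensity $K$, the probability that no bond ahead of it has broken is $e^{-u}/Q(u)=e^{-\varepsilon(u)}$. As $K\to\infty$,

$$e^{-\varepsilon(u)}\longrightarrow\begin{cases}0,&2<m<6,\\1,&m>6.\end{cases}\tag{28}$$

For $m>6$ we can take $\gamma<m/2$ above. Each hole $k$ has $w_k\ge g_k/2$, so Eq. (10) gives $f_0-1\ge c\sum_{\rm holes}k^{-2}$. Let $L\to\infty$ in Eq. (24) and sum over all nonempty sets of holes below $\Lambda$. The probability that one of the corresponding states holds $K$ is at most

$$e^{-u}\left[\left(1+e^{-cK^m/\Lambda^2}\right)^\Lambda-1\right]=o(e^{-u}).$$

States with holes only below $\Lambda$ account for $[1-o(1)]Q(u)$, so $\varepsilon\to0$.

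For $2<m<6$, take a single hole at $k\ge k_0=\max(K^2,K^{m/2})$. Then $w_k\le g_k$, and Eq. (9) gives

$$0\le\frac{f_r}{g_r}-1\le\frac{C(r+k)}{k(r-k)^2}\qquad(r\ne k).$$

Splitting the sum at $r=k/2$ yields $\sum_rf_r^m\le c_m+C(k^{-2}+k^{-m/2})$. The event that this state holds $K$ while $t_k<Kg_k$ therefore has probability at least $c(Kg_k)^me^{-u}$. These events are disjoint for different $k$. Hence

$$e^{\varepsilon(u)}\ge cK^mk_0^{1-m/2}=c\min\left(K^2,K^{m(6-m)/4}\right)\to\infty.$$

## VI. Discussion

The scaling form that Timár and Kun obtained by fitting is an exact limit law in the present model. The Weibull modulus sets the number of bursts and their scale, while the scaling function for sizes depends only on the compliance of the bar.

The exponent $\tau=1$ has a geometric origin. At a given tip position the burst size is exponentially distributed, with a mean that becomes proportional to the remaining ligament. Summing over the shrinking ligament produces $1/\Delta$. Integration over the loading history also shapes the exponent of the equal load sharing bundle [3], but there it involves an approach to instability. Here an instability matters only at $\chi=1/3$, where it produces the tail $x^{-3}$. This explanation can be tested: bursts collected over a narrow range of crack lengths should be exponentially distributed.

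The value $\tau=1$ lies between the two exponents fitted in Ref. [2]. The comparison is only qualitative. Our model has no inertia and no bending mode of bond failure, and it replaces the outline of the bar by half-planes and a spring. Its large parameter is $\ln N$, which is small for $N=200$.

Two findings of the simulations are not reproduced. Their waiting time exponents, $1.5$ to $1.9$, exceed that of Eq. (21), although they refer to all bursts rather than to jumps of the tip. Their bursts also grow with $m$, whereas $\Delta_c$ decreases.

Our limit is taken at fixed $\Delta/\Delta_c$, so it does not describe the small bursts inside the process zone. We have not removed the exceptional sizes for $2<m\le4$, and Eq. (28) leaves out $m=6$. For $m\le2$ the sum $c_m$ diverges and a different analysis is needed.
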